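\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\SRot}{SRot}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dHb}{\overline{d}_{\mathrm{H}}}

\title[Rotation sets and axes in every genus]{Continuity of rotation sets along axes in the fine curve graph, in every genus}
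\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed orientable surface of positive genus. We prove that the homeomorphisms which almost fix two distant vertices of the fine curve graph form a coarsely bounded set. In particular every loxodromic homeomorphism of $S$ has the metric WPD property. We then show that the rotation set of a loxodromic element, divided by its translation length, depends continuously on its axis, with an explicit rate. This is new even on the torus, where it answers a question of Hensel and Le~Roux.

As applications we obtain, in every genus, a Tits alternative and criteria for free subgroups and for positive scl.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rotation sets and algebra}
Throughout, $S$ is a closed connected orientable surface of genus at least one, and a \emph{curve} is an essential simple closed curve on $S$. The group $\Homeo(S)$ acts on the fine curve graph $X=\mathcal{C}^\dagger(S)$, which is connected and Gromov hyperbolic \cite{BHW}. An element $f$ is \emph{loxodromic} if its translation length $\tl(f)=\lim \frac1n d(\alpha,f^n\alpha)$ is positive.

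An element $f$ of the identity component $\Homeo_0(S)$ also has a rotation set $\Rot(f)$, a compact convex subset of $H_1(S;\RR)$. On the torus we always consider rotation sets up to translation, and there $f$ is loxodromic if and only if $\Rot(f)$ has interior \cite[Theorem 1.3]{BHMMW}. In higher genus, $f$ is loxodromic if and only if the rotation vectors of its ergodic measures form a set with interior, if and only if $f$ is isotopic to a pseudo-Anosov map relative to a finite invariant set \cite{GM}. For loxodromic $f$ the \emph{scaled rotation set} is $\SRot(f)=\Rot(f)/\tl(f)$.

Hensel and Le Roux \cite{HL} proved that on the torus the attracting fixed point $\xi^+(f)\in\partial X$ determines $\SRot(f)$, by way of a metric WPD property. Our main results, Theorems~\ref{thm:cont} and~\ref{thm:acyl}, strengthen these two statements and hold in every genus. We begin with their algebraic consequences. Two points lie in the same \emph{forward shadowing class} of $f$ if they have lifts to the universal cover whose forward orbits stay at bounded distance. Backward classes are the forward classes of $f^{-1}$.

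\begin{maintheorem}\label{thm:algebra}
Let $f,g\in\Homeo_0(S)$ be loxodromic.
\begin{enumerate}
\item Let $G\le\Homeo_0(S)$ contain $f$. Then a power of $f$ and one of its conjugates in $G$ generate a free group of rank two, or a subgroup of index at most $2$ in $G$ preserves each forward shadowing class of $f$ or each backward one.
\item If $\SRot(g)\neq\pm\SRot(f)$, then for large $N$ the elements $f^N,g^N$ freely generate a group whose non-trivial elements are loxodromic.
\item In $\Homeo_0(S)$ we have $\scl(f)=0$ if and only if $f\sim f^{-1}$ in the sense of Bestvina--Fujiwara. In particular $\scl(f)>0$ if $\Rot(f)\ne-\Rot(f)$.
\end{enumerate}
\end{maintheorem}

On the torus, (1), (2) and the last assertion of (3) are due to \cite{HL}. The ``only if'' in (3) is \cite[Proposition 5]{BF}.

\subsection{Rotation sets and the fine curve graph}
Let $L(f,g)\in[0,\infty]$ be the length over which the oriented axes of $f$ and $g$ fellow travel (Definition~\ref{def:overlap}). We write $\dH$ for the Hausdorff distance. We write $\dHb$ for $\dH$ in genus at least two, and for the infimum of $\dH$ over translates on the torus.

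\begin{maintheorem}\label{thm:cont}
For every loxodromic $f\in\Homeo_0(S)$ there is $C$ such that every loxodromic $g\in\Homeo_0(S)$ with $L(f,g)>\tl(g)+C$ satisfies
\[
\dHb\big(\SRot(f),\SRot(g)\big)\le \frac{C}{L(f,g)}.
\]
\end{maintheorem}

\begin{corollary}\label{cor:cont}
Let $f,g,g_k\in\Homeo_0(S)$ be loxodromic.
\begin{enumerate}
\item If $\xi^+(f)=\xi^+(g)$, or if $f\sim g$, then $\SRot(f)=\SRot(g)$.
\item If $\tl(g_k)$ is bounded, $\xi^+(g_k)\to\xi^+(f)$, and $\xi^-(g_k)$ does not accumulate at $\xi^+(f)$, then $\SRot(g_k)\to\SRot(f)$.
\end{enumerate}
\end{corollary}

Part (1) extends \cite[Theorems 4 and 5]{HL} to every genus. In the situation of (2), on the torus and with $\tl(g_k)$ also bounded away from $0$, \cite[Theorem 10.2]{HL} gives upper semi-continuity, and \cite[Question 10.3]{HL} asks for convergence. Some upper bound on $\tl(g)$ is necessary, by the examples of \cite[Section 12.5]{HL}.

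It is also asked in \cite[Question 2.6]{HL} whether $\frac1n\Rot(hf^n)\to\Rot(f)$ for all loxodromic torus homeomorphisms $h,f$. There is exactly one obstruction.

\begin{maintheorem}\label{thm:dichotomy}
Let $f,h\in\Homeo_0(S)$, with $f$ loxodromic.
\begin{enumerate}
\item If $h\xi^+(f)\ne\xi^-(f)$, then $\sup_{n\ge0}\dHb\big(\Rot(hf^n),n\Rot(f)\big)<\infty$.
\item If $h\xi^+(f)=\xi^-(f)$, then $\sup_{n\ge0}\diam\Rot(hf^n)<\infty$.
\end{enumerate}
On the torus, the second case occurs for some loxodromic $f$ and $h$.
\end{maintheorem}

The shadowing classes are a complete invariant of the fixed point at infinity.

\begin{maintheorem}\label{thm:shadow}
Let $f,g\in\Homeo_0(S)$ be loxodromic. If $\xi^-(f)=\xi^-(g)$, then $f$ and $g$ have the same forward shadowing classes. Otherwise every forward class of $f$ meets every forward class of $g$.
\end{maintheorem}

On the torus the first assertion is \cite[Corollary 1.4]{HL}. For $g=f^{-1}$ the second is related to the intersections of stable and unstable continua found by Garc\'ia-Sassi and Tal \cite{GT}.

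\subsection{The metric WPD property}
For vertices $\alpha,\beta$ and $r\geq0$ put
\[
Z_r(\alpha,\beta)=\{h\in\Homeo(S):\ d(\alpha,h\alpha)\le r,\ d(\beta,h\beta)\le r\}.
\]
Subsets of $\Homeo(S)$ are called \emph{bounded} if they are coarsely bounded in the sense of Rosendal; see Section~\ref{ssec:bounded} for a concrete description. A loxodromic $f$ has the \emph{metric WPD property} of \cite{HL} if, for all $\alpha$ and $r$, the set $Z_r(\alpha,f^n\alpha)$ is bounded for some $n$. By \cite[Theorem 6]{HL} this holds within $\Homeo_0(T^2)$. We show that the axis plays no role.

\begin{maintheorem}\label{thm:acyl}
There is $R=R(S)$ such that $Z_r(\alpha,\beta)$ is bounded whenever $d(\alpha,\beta)\ge r+R$. In particular every loxodromic element of $\Homeo(S)$ has the metric WPD property.
\end{maintheorem}

This is a metric form of non-uniform acylindricity (compare \cite{Ha}). The threshold is optimal up to the value of $R$, and the bound cannot be made uniform in $\alpha,\beta$ (Section~\ref{ssec:sharp}).

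Choi \cite{Ch} proved a metric WPD property for (relative) pseudo-Anosov maps in every genus. His version is finer: coarse stabilizers are covered by finitely many translates of an arbitrarily small identity neighborhood. Theorem~\ref{thm:acyl} lets us decide exactly when a statement of this type holds. Fix a base vertex $o\in X$.

\begin{maintheorem}\label{thm:fine}
For a loxodromic $f\in\Homeo(S)$ with a lift $\wt f$ to the universal cover $\wt S$, the following are equivalent.
\begin{enumerate}
\item For all $r,\varepsilon>0$ there is $N$ such that $Z_r(f^{-N}o,f^No)$ is covered by finitely many $\varepsilon$-balls for the uniform distance.
\item Every continuum $\wt K\subset\wt S$ with more than one point satisfies $\sup_{j\in\ZZ}\diam\wt f^j(\wt K)=\infty$.
\end{enumerate}
\end{maintheorem}

Condition (2) is the infinite continuum-wise expansiveness of \cite{GT}. It holds for the essential factors constructed there.

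\subsection{Ingredients}
The proof of metric WPD in \cite{HL} goes through a fine marking graph and a distance formula. We use instead one fact about arcs (Proposition~\ref{prop:long}): if an arc is very long in $\wt S$, then all curves disjoint from it have nearly the same position along a given geodesic of $X$. The reason is that a long arc returns essentially to some small disc. Collapsing that disc gives a Lipschitz map of $X$ under which the curves disjoint from the arc have bounded image. This map is a version of the subsurface projection of \cite{MM}, and the estimate is in the spirit of the bicorn estimates of \cite{Ra} and \cite[Section 4]{HL}.

The same fact forces two long arcs with different positions to meet. This allows us to glue orbits, so that displacement sets are additive, up to a bounded error, under products without cancellation (Theorem~\ref{thm:add}). Additivity supplies the lower bounds on rotation sets that were missing in \cite{HL}. The passage from metric WPD to upper bounds and to the algebraic applications follows the scheme of that paper.

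\subsection{Organization of the paper}
Sections~\ref{sec:rot} and~\ref{sec:hyp} contain preliminaries. Long arcs are studied in Section~\ref{sec:long}. Section~\ref{sec:wpd} proves Theorems~\ref{thm:acyl} and~\ref{thm:fine}, and Section~\ref{sec:add} proves additivity. Section~\ref{sec:axes} relates axes to rotation sets, Section~\ref{sec:stab} treats shadowing and the Tits alternative, and Section~\ref{sec:ex} gives examples.

\section{The rotation set}\label{sec:rot}

\subsection{Definition}
Give $S$ a metric of constant curvature, and write $\dist$ for the distance in $S$ and in $\wt S$. Let $\wt G$ be the group of homeomorphisms of $\wt S$ commuting with all deck transformations. It is isomorphic to $\Homeo_0(S)$ in genus at least two, and it is a central extension of $\Homeo_0(S)$ by $\ZZ^2$ on the torus. We use the same letter for an element of $\wt G$ and for its image.

Fix a norm on $H_1(S;\RR)$. Integrating harmonic $1$-forms gives a $\Lambda$-Lipschitz map $J:\wt S\to H_1(S;\RR)$ with $J(T\wt x)=J(\wt x)+[T]$ for each deck transformation $T$. For $g\in\wt G$ the function $\theta_g(x)=J(g\wt x)-J(\wt x)$ is well defined on $S$, and $\theta_{gh}=\theta_g\circ h+\theta_h$. The \emph{displacement set} and the \emph{rotation set} of $g$ are
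\[
\Delta(g)=\theta_g(S),\qquad
\Rot(g)=\Big\{\int\theta_g\,d\mu:\ \mu\text{ a $g$-invariant probability}\Big\}.
\]
On the torus this is the rotation set of \cite{MZ}, and a change of lift translates both sets by the same vector. We have
\[
\Delta(gh)\subset\Delta(g)+\Delta(h),\qquad \Delta(g^{-1})=-\Delta(g),\qquad \Rot(g)\subset\Conv\Delta(g).
\]
For every linear form $\omega$,
\begin{equation}\label{eq:support}
\max_{\Rot(g)}\omega=\lim_{n\to\infty}\frac1n\max_{\Delta(g^n)}\omega .
\end{equation}
One inequality follows by integration, and the other by taking a limit of empirical measures. Hence $\Rot(g^n)=n\Rot(g)$ for $n\in\ZZ$, and $\Rot$ is invariant under conjugation in $\wt G$.

\subsection{Bounded sets}\label{ssec:bounded}
Fix a Dirichlet domain $Q\subset\wt S$. For $h\in\Homeo(S)$ put $\|h\|=\diam\wt h(Q)$, which does not depend on the lift $\wt h$. We call $\mathcal B\subset\Homeo(S)$ \emph{bounded} if $\|\cdot\|$ is bounded on $\mathcal B$. We use three properties.

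\begin{itemize}
\item[(B1)] If $\mathcal B$ is bounded and $E>0$, there is $E'$ such that lifts of elements of $\mathcal B$ send sets of diameter at most $E$ to sets of diameter at most $E'$. In particular, products of bounded sets are bounded.
\item[(B2)] A subset of $\Homeo_0(S)$ is bounded if and only if its elements have lifts in $\wt G$ that move points by a uniformly bounded amount.
\item[(B3)] Given a finite family of closed discs whose interiors cover $S$, there is for each bounded $\mathcal B\subset\Homeo_0(S)$ a number $n$ such that each element of $\mathcal B$ is a product of at most $n$ homeomorphisms supported in these discs \cite[Theorem 2.4]{Mi}.
\end{itemize}

For (B1), cover a ball by boundedly many translates of $Q$. Property (B2) is clear on the torus. In higher genus, (B1) shows that the image of a base point is moved a bounded amount by each generator of the deck group, which confines it to a compact set.

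By (B1), a bounded set induces finitely many outer automorphisms of $\pi_1(S)$, so it meets finitely many mapping classes. With (B3) and \cite{MR}, this shows that our bounded sets are the coarsely bounded sets of Rosendal.

\section{Hyperbolic preliminaries}\label{sec:hyp}

\subsection{Positions}
Let $\delta$ be an integer such that geodesic triangles in $X$ are $\delta$-thin and any four points satisfy
\begin{equation}\label{eq:four}
d(\alpha,\beta)+d(\gamma,\gamma')\le\max\{d(\alpha,\gamma)+d(\beta,\gamma'),\,d(\alpha,\gamma')+d(\beta,\gamma)\}+2\delta .
\end{equation}
The \emph{position} of $\gamma$ relative to $\alpha,\beta$ is
\[
p_{\alpha\beta}(\gamma)=\tfrac12\big(d(\alpha,\gamma)-d(\beta,\gamma)\big).
\]
This is $1$-Lipschitz in $\gamma$ and $\frac12$-Lipschitz in each of $\alpha,\beta$. On a geodesic $[\alpha,\beta]$ it is an arclength parameter, and it takes there all the values it takes on $X$.

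\begin{lemma}\label{lem:quad}
Let $p=p_{\alpha\beta}$ and $u\in[\alpha,\beta]$. If $p(\gamma)+2\delta<p(u)<p(\gamma')-2\delta$, then $u$ is within $2\delta$ of every geodesic $[\gamma,\gamma']$.
\end{lemma}
\begin{proof}
The point $u$ is within $2\delta$ of $[\alpha,\gamma]\cup[\gamma,\gamma']\cup[\gamma',\beta]$. If it is within $2\delta$ of $[\alpha,\gamma]$, then $d(\alpha,\gamma)\ge d(\alpha,u)+d(u,\gamma)-4\delta$. As $d(\beta,\gamma)\le d(\beta,u)+d(u,\gamma)$, we get $p(\gamma)\ge p(u)-2\delta$, a contradiction. The side $[\gamma',\beta]$ is excluded in the same way.
\end{proof}

\subsection{Lines and axes}
A \emph{line} is a map $a$ from $\RR$ to the vertices of $X$ with $\big|d(a(s),a(t))-|s-t|\big|\le\kappa$ for all $s,t$. For suitable constants $\kappa$ and $B$, depending only on $\delta$, the following standard facts hold without any properness assumption (see \cite{KB,DSU}).

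\begin{itemize}
\item[(H1)] Any two distinct points of $\partial X$ are the ends of a line. Two lines with the same ordered ends are $B$-close at all times after a shift of parameter. If only $a(+\infty)=a'(+\infty)$, then $d(a(s),a'(s))$ is bounded for $s\ge0$.
\item[(H2)] If $a_k(+\infty)\to a(+\infty)$ and $a_k(-\infty)$ does not accumulate at $a(+\infty)$, then after shifts of parameter the lines $a_k$ and $a$ are $B$-close on intervals whose lengths tend to infinity.
\item[(H3)] Given $\xi\ne\eta$ in $\partial X$ and $t>0$, there are vertices $\alpha,\beta$ such that $p_{\alpha\beta}\le-t$ near $\xi$ and $p_{\alpha\beta}\ge t$ near $\eta$. (Take $\alpha,\beta$ far apart on a line from $\xi$ to $\eta$.)
\item[(H4)] If $f$ is loxodromic, then $f^n\to\xi^+(f)$ uniformly outside any neighborhood of $\xi^-(f)$ in $X\cup\partial X$.
\end{itemize}

An \emph{axis} of a loxodromic $f$ is a line $a$ from $\xi^-(f)$ to $\xi^+(f)$. There is $B'=B'(\delta)$ such that
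\begin{equation}\label{eq:axis}
d\big(f^ma(s),\,a(s+m\tl(f))\big)\le B'\qquad(m\in\ZZ,\ s\in\RR).
\end{equation}
Indeed, by (H1) the line $f^ma$ is $B$-close to $a(\cdot+t_m)$ for some $t_m$. The map $m\mapsto t_m$ is a quasimorphism with defect bounded in terms of $\delta$, and its homogenization is $m\mapsto m\tl(f)$.

\begin{definition}\label{def:overlap}
For loxodromic $f,g$, let $L(f,g)$ be the supremum of the $L\ge0$ for which there are axes $a$ of $f$ and $b$ of $g$ with $d(a(s),b(s))\le B$ on $[0,L]$; it is $0$ if there is no such $L$. For $f,g\in\Homeo_0(S)$ we write $f\sim g$ if $\sup_k L(f,kgk^{-1})=\infty$, where $k$ ranges over $\Homeo_0(S)$.
\end{definition}

This is the relation of Bestvina and Fujiwara, who prove that $f\not\sim f^{-1}$ implies $\scl(f)>0$ \cite[Proposition 5]{BF}.

\section{Fine curve graphs and long arcs}\label{sec:long}

The vertices of $X$ are the curves on $S$. Disjoint curves are adjacent, and on the torus so are curves that meet only once and cross there. A \emph{parallel copy} of a curve is a boundary component of an annular neighborhood of it. For $A\subset S$, let $X_A$ be the set of curves disjoint from $A$.

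\subsection{Two lemmas on discs}
The first lemma has an analogue for surviving curve graphs in \cite[Section 4]{FHL}.

\begin{lemma}\label{lem:convex}
Let $A$ be an embedded arc or closed disc. Any two vertices of $X_A$ are joined by a geodesic of $X$ whose vertices lie in $X_A$.
\end{lemma}
\begin{proof}
Let $\gamma_0,\dots,\gamma_n$ be a geodesic with $\gamma_0,\gamma_n\in X_A$. Choose an open disc $V\supset A$ disjoint from $\gamma_0\cup\gamma_n$. Since $\bigcup\gamma_i$ is closed and nowhere dense, some homeomorphism $\varphi$ supported in $V$ moves $A$ off $\bigcup\gamma_i$. Then $(\varphi^{-1}\gamma_i)$ is the required geodesic.
\end{proof}

Finite graphs in $S$ are tame, so up to homeomorphism there are finitely many pairs of curves with at most two common points. Let $c$ be an upper bound for the distance in $X$ between two such curves.

\begin{lemma}\label{lem:collapse}
Let $U\subset\operatorname{int}U'$ be concentric embedded closed balls. Let $K$ be an embedded arc, a lift of which meets two distinct lifts of $U$. Then the vertices of $X_{U'}$ within distance $r$ of $X_K$ form a set of diameter at most $2c(r+1)$.
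\end{lemma}
\begin{proof}
Let $q:S\to S$ collapse $U$ radially to its center $*$, map $S\setminus U$ homeomorphically onto $S\setminus\{*\}$, and be the identity outside $U'$. It is homotopic to the identity, and for all $A,A'\subset S$,
\begin{equation}\label{eq:q}
q(A)\cap q(A')\subset q(A\cap A')\cup\{*\}.
\end{equation}

For every curve $\gamma$, the set $q(\gamma)$ contains a curve. This is clear if $\gamma$ misses $U$. Otherwise each component of $\gamma\setminus U$ gives a simple loop at $*$, and only finitely many of these loops leave $U'$. If all were null-homotopic, then so would be $q\circ\gamma$, and hence $\gamma$.

Choose a curve $\pi(\gamma)\subset q(\gamma)$ for every $\gamma$. Then $\pi$ is the identity on $X_{U'}$. By \eqref{eq:q}, the images of adjacent curves have at most two common points, so $\pi$ is $c$-Lipschitz.

The arc $K$ has a subarc $k$, with interior disjoint from $U$, whose lift joins two distinct lifts of $U$. Then $b=q(k)$ is a curve. If $\gamma\in X_K$, then $\pi(\gamma)\cap b\subset\{*\}$ by \eqref{eq:q}, so $d(\pi(\gamma),b)\le c$. Thus if $u\in X_{U'}$ is within $r$ of $\gamma\in X_K$, we get $d(u,b)=d(\pi(u),b)\le cr+c$.
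\end{proof}

\subsection{The position of a long arc}
Given curves $\alpha,\beta$, choose parallel copies $\alpha^+,\beta^+$. Take $\varepsilon>0$ with $4\varepsilon$ less than the injectivity radius, less than $\dist(\alpha,\alpha^+)$ and less than $\dist(\beta,\beta^+)$. Cover $S$ by closed balls $U_1,\dots,U_N$ of radius $\varepsilon$. The concentric ball $U_i'$ of radius $2\varepsilon$ misses one of $\alpha,\alpha^+$ and one of $\beta,\beta^+$. We call this cover \emph{adapted} to $\alpha,\beta$. Put
\[
R_0=4(\delta+1)(c+1)+1 .
\]

\begin{proposition}\label{prop:long}
For all curves $\alpha,\beta$ there is $D=D(\alpha,\beta)$ with the following property. If a connected subset of $\wt S$ has diameter at least $D$, and its projection to $S$ is disjoint from two curves $\gamma,\gamma'$, then
\[
|p_{\alpha\beta}(\gamma)-p_{\alpha\beta}(\gamma')|<R_0 .
\]
\end{proposition}
\begin{proof}
Take an adapted cover and let $D=2\varepsilon N+1$. Suppose that $p_{\alpha\beta}(\gamma')-p_{\alpha\beta}(\gamma)\ge R_0$. By hypothesis there are points $\wt x,\wt y$ with $\dist(\wt x,\wt y)>2\varepsilon N$ that are joined by a piecewise geodesic path avoiding the lifts of $\gamma$ and $\gamma'$.

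The projection of this path is a finite graph. It contains no essential simple cycle, since $d(\gamma,\gamma')>2$. So all its loops are null-homotopic in $S$, and it contains an embedded arc $K$ with a lift $\wt K$ from $\wt x$ to $\wt y$. If $\wt K$ met at most one lift of each $U_i$, its diameter would be at most $2\varepsilon N$. Hence it meets two distinct lifts of some $U_i$.

Choose $\alpha_1\in\{\alpha,\alpha^+\}$ and $\beta_1\in\{\beta,\beta^+\}$ in $X_{U_i'}$, and put $p=p_{\alpha_1\beta_1}$. Then $p(\gamma')-p(\gamma)\ge R_0-2$. By Lemma~\ref{lem:convex} there are geodesics $[\alpha_1,\beta_1]$ in $X_{U_i'}$ and $[\gamma,\gamma']$ in $X_K$. By Lemma~\ref{lem:quad}, the first contains two vertices at distance at least $R_0-4\delta-4$ from each other, both within $2\delta+1$ of $X_K$. Lemma~\ref{lem:collapse} gives $R_0-4\delta-4\le 4c(\delta+1)$, which contradicts the choice of $R_0$.
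\end{proof}

\begin{corollary}\label{cor:meet}
Let $\wt K,\wt K'\subset\wt S$ be compact paths of diameter at least $D(\alpha,\beta)$, whose projections $K,K'$ lie in curves $\gamma,\gamma'$. If $|p_{\alpha\beta}(\gamma)-p_{\alpha\beta}(\gamma')|\ge2R_0+2$, then $K\cap K'\ne\emptyset$.
\end{corollary}
\begin{proof}
Suppose that $K$ and $K'$ are disjoint. Then some curve $\eta$ misses both. Indeed, if both are arcs they lie in disjoint discs, and if one is a whole curve we take a nearby parallel copy of it.

Both $\eta$ and a parallel copy of $\gamma$ miss $K$, so Proposition~\ref{prop:long} gives $|p_{\alpha\beta}(\gamma)-p_{\alpha\beta}(\eta)|<R_0+1$. The same holds for $\gamma'$, a contradiction.
\end{proof}

\section{Acylindricity and the metric WPD property}\label{sec:wpd}

\subsection{Two distant curves}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
Let $R=R_0+\delta+2$. Suppose that $\ell=d(\alpha,\beta)\ge r+R$, write $p=p_{\alpha\beta}$, and let $h\in Z_r(\alpha,\beta)$. Apply \eqref{eq:four} to $\alpha,\beta,h\alpha,h\beta$. Since $2r+2\delta<2\ell$, it gives $d(\alpha,h\beta)+d(\beta,h\alpha)\ge2\ell-2\delta$. Therefore
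\[
p(h\beta)-p(h\alpha)\ge\ell-\delta-r\ge R_0+2 .
\]

Let $(U_i)$ be a cover adapted to $\alpha,\beta$. Each $h(U_i)$ misses two curves $h\alpha_1,h\beta_1$ with $\alpha_1\in\{\alpha,\alpha^+\}$ and $\beta_1\in\{\beta,\beta^+\}$. Their positions differ by at least $R_0$. By Proposition~\ref{prop:long}, the lifts of $h(U_i)$ have diameter less than $D(\alpha,\beta)$. If $Q$ is covered by $N'$ lifts of the $U_i$, then $\|h\|\le N'D(\alpha,\beta)$, since $Q$ is connected.

The last assertion follows because $d(\alpha,f^n\alpha)\to\infty$ for loxodromic $f$.
\end{proof}

\subsection{The finer property}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Write $Z_N=Z_r(f^{-N}o,f^No)$.

Assume (2). By the Morse lemma and the fellow traveling of geodesics with close endpoints, there is $r'$, independent of $N$, such that elements of $Z_N$ move each $f^jo$ with $|j|\le N$ by at most $r'$. Choose $N_0$ so that $\mathcal B=Z_{r'}(o,f^{N_0}o)$ is bounded. Then
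\begin{equation}\label{eq:conj}
f^{-j}Z_Nf^j\subset\mathcal B\qquad\text{for }|j|\le N-N_0 .
\end{equation}
If (1) fails for $r$ and $\varepsilon$, we can choose inductively $h_N\in Z_N$ pairwise at distance at least $\varepsilon$. By Arzel\`a--Ascoli this sequence is not equicontinuous. So along a subsequence there are segments $I_N\subset\wt S$ with lengths tending to $0$, such that the sets $\wt K_N=\wt h_N(I_N)$ have diameter bounded away from $0$. For each fixed $j$ we have $\diam\wt f^{-j}I_N\to0$. By \eqref{eq:conj} and (B1), there is then $E$, independent of $j$, such that $\diam\wt f^{-j}\wt K_N\le E$ for all large $N$. After deck translations, a subsequence of $(\wt K_N)$ has a Hausdorff limit, and this limit contradicts (2).

Conversely, let $\wt K$ be a non-trivial continuum all of whose iterates have diameter at most $E$. Passing to a subcontinuum, we may assume that it lies in an open ball that projects isometrically to $S$. Put $\varepsilon=\diam\wt K$. For each $N$, a small neighborhood of $\wt K$ contains a closed disc $\wt V$ with two interior points at distance $\varepsilon$ and with $\diam\wt f^{\pm N}\wt V\le E+1$. Let $V$ be its projection.

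If $u$ is supported in $V$, then $f^{\pm N}uf^{\mp N}$ has a lift in $\wt G$ moving points by at most $E+1$. Apply (B2), and then (B3) with discs that each miss $o$ or a parallel copy of $o$. It follows that $f^{\pm N}uf^{\mp N}$ moves $o$ by at most some $r$ independent of $N$ and $u$. For this $r$, the set $Z_N$ contains all homeomorphisms supported in $V$. These send arbitrarily close pairs of points to pairs at distance $\varepsilon$, so they are not covered by finitely many $\varepsilon/3$-balls.
\end{proof}

\section{The additivity estimate}\label{sec:add}

\begin{lemma}\label{lem:track}
There are a constant $M$ and curves $o_x\ni x$, for $x\in S$, with $d(o,o_x)\le M$ and with the following property. For each $D>0$ there is $E$ such that, for all $h\in\wt G$ and $\wt x\in\wt S$, some compact path $\wt I$ starting at $\wt x$ projects into $o_x$ and satisfies
\[
\diam\wt I\le E,\qquad D\le\diam h(\wt I)\le2D .
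\]
\end{lemma}
\begin{proof}
Cover $S$ by $n$ small open balls, each missing $o$ or a fixed parallel copy of $o$. Fix $x_0\in o$. There is a product $\varphi_x$ of at most $n$ homeomorphisms supported in these balls with $\varphi_x(x_0)=x$. Put $o_x=\varphi_x(o)$. Each factor moves $o$ by at most $2$, so we may take $M=2n$.

The $\varphi_x$ have lifts with uniformly bounded displacement. Hence $o_x$ has a lift $\sigma:\RR\to\wt S$ with $\sigma(0)=\wt x$ and $\sigma(t+1)=T\sigma(t)$, where $T$ is a non-trivial deck transformation and $\diam\sigma([0,1])\le M'$ for some $M'$ independent of $\wt x$.

Let $\rho$ be the systole of $S$ and $j=\lceil D/\rho\rceil$. The point $h\sigma(j)=T^jh\wt x$ is at distance at least $D$ from $h\wt x$. Let $t\le j$ be the first positive time with $\dist(h\sigma(t),h\wt x)=D$. Take $\wt I=\sigma([0,t])$ and $E=jM'$.
\end{proof}

We call $\wt I$ a \emph{tracking path} for $h$ at $\wt x$. On its projection, $\theta_h$ differs from $\theta_h(x)$ by at most $\Lambda(2D+E)$.

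For the rest of this section fix $\alpha,\beta$, and write $p=p_{\alpha\beta}$, $D=D(\alpha,\beta)$ and $C_1=\Lambda(2D+E)$. Put
\[
R_1=2R_0+2+M,\qquad R_2=R_1+M .
\]
These two numbers do not depend on $\alpha,\beta$.

\begin{lemma}\label{lem:spread}
Let $\wt K$ be a compact path of diameter at least $D$ whose projection $K$ lies in a curve $\gamma$. If $g\in\wt G$ satisfies $|p(\gamma)-p(g^{-1}o)|\ge R_1$, then $\Delta(g)$ lies in the $C_1$-neighborhood of $\theta_g(K)$.
\end{lemma}
\begin{proof}
Let $y\in S$, and let $\wt I$ be a tracking path for $g^{-1}$ at $g\wt y$. The path $g^{-1}\wt I$ has diameter at least $D$. It projects into $g^{-1}o_{gy}$, which is within $M$ of $g^{-1}o$. By Corollary~\ref{cor:meet} its projection contains a point $w\in K$. Since $\theta_g=-\theta_{g^{-1}}\circ g$, we get $|\theta_g(w)-\theta_g(y)|\le C_1$.
\end{proof}

\begin{theorem}[Additivity]\label{thm:add}
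If $g,h\in\wt G$ satisfy $|p(ho)-p(g^{-1}o)|\ge R_2$, then
\[
\dH\big(\Delta(gh),\Delta(g)+\Delta(h)\big)\le2C_1 .
\]
\end{theorem}
\begin{proof}
We always have $\Delta(gh)\subset\Delta(g)+\Delta(h)$. Let $x,y\in S$, and let $I$ be the projection of a tracking path $\wt I$ for $h$ at $\wt x$. Lemma~\ref{lem:spread}, applied to $h\wt I$ and $\gamma=ho_x$, gives $z\in I$ with $|\theta_g(hz)-\theta_g(y)|\le C_1$. We also have $|\theta_h(z)-\theta_h(x)|\le C_1$. So $\theta_{gh}(z)=\theta_g(hz)+\theta_h(z)$ is within $2C_1$ of $\theta_g(y)+\theta_h(x)$.
\end{proof}

\begin{corollary}\label{cor:lower}
If $F\in\wt G$ satisfies $p(F^jo)-p(F^{-1}o)\ge R_2$ for all $j\ge1$, then $\dH(\Rot(F),\Conv\Delta(F))\le2C_1$.
\end{corollary}
\begin{proof}
Let $\omega$ be a linear form of norm one, and let $m_j=\max_{\Delta(F^j)}\omega$. Theorem~\ref{thm:add} with $g=F$ and $h=F^j$ gives $m_{j+1}\ge m_j+m_1-2C_1$. By \eqref{eq:support}, $m_1-2C_1\le\max_{\Rot(F)}\omega\le m_1$. The Hausdorff distance between compact convex sets is the uniform distance between their support functions.
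\end{proof}

\section{Axes and rotation sets}\label{sec:axes}

\subsection{Comparing two axes}

\begin{proposition}\label{prop:compare}
Let $f\in\Homeo_0(S)$ be loxodromic. There is $C_f$ with the following property. Let $g\in\Homeo_0(S)$ be loxodromic, and let $m\geq1$ be such that $t=m\tl(g)$ satisfies
\[
C_f\le t<L(f,g)-C_f .
\]
Put $n=\lfloor t/\tl(f)\rfloor$. Then, after conjugating $g$ by a power of $f$,
\[
\|f^{-n}g^m\|\le C_f\qquad\text{and}\qquad\dH\big(\Rot(g^m),\Conv\Delta(g^m)\big)\le C_f .
\]
\end{proposition}
\begin{proof}
Fix an axis $a$ of $f$. Let $\lambda>0$ be a constant to be chosen, and suppose that $\lambda\le t<L(f,g)-\lambda$. We write $u\approx v$, or $O(1)$, for bounds that depend on $f$, $a$ and $o$, but not on $g$, $m$ or $\lambda$.

By (H1) and \eqref{eq:axis}, after conjugating $g$ by a power of $f$, it has an axis $b$ with $b(s)\approx a(s)$ for $0\le s\le t+\lambda$. Put $\alpha=a(0)$ and $\beta=a(\lambda)$. For $s\in\{0,\lambda\}$,
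\[
g^ma(s)\approx g^mb(s)\approx b(s+t)\approx a(s+t)\approx f^na(s).
\]
So $f^{-n}g^m\in Z_r(\alpha,\beta)$ with $r=O(1)$.

Next let $F=g^m$ and $p=p_{\alpha\beta}$. Since $\alpha\approx b(0)$ and $\beta\approx b(\lambda)$, we have $p(b(s))=-\lambda/2+O(1)$ for $s\le0$ and $p(b(s))=\lambda/2+O(1)$ for $s\ge\lambda$. Moreover $F^jo\approx b(jt)$ for all $j\in\ZZ$, and $t\ge\lambda$. Hence
\[
p(F^jo)-p(F^{-1}o)\ge\lambda-O(1)\qquad(j\ge1).
\]

Now fix $\lambda$ so large that $d(\alpha,\beta)\ge r+R$ and that the last difference is at least $R_2$. Then $\alpha$, $\beta$ and $r$ do not depend on $g$ or $m$. Theorem~\ref{thm:acyl} and Corollary~\ref{cor:lower} give the two bounds, for some $C_f\ge\lambda$.
\end{proof}

Taking $g=f$ gives
\begin{equation}\label{eq:dev}
\sup_{n\ge0}\dH\big(\Conv\Delta(f^n),n\Rot(f)\big)<\infty .
\end{equation}
This bounded deviation property is known by other methods; see \cite[Theorem D]{LCT} for the torus and \cite{Gu} for higher genus. What we need beyond it is that $C_f$ serves for all $g$ at once.

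\subsection{Continuity}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $L=L(f,g)>\tl(g)+3C_f$, and let $m,t,n$ be as in Proposition~\ref{prop:compare}. Conjugation changes neither $\Rot(g)$ nor $\tl(g)$, so we may assume $g^m=f^nu$ with $\|u\|\le C_f$. By (B2), $\dHb(\Delta(g^m),\Delta(f^n))$ is bounded in terms of $f$. With the second bound of the proposition and \eqref{eq:dev}, we get
\[
\dHb\big(m\Rot(g),n\Rot(f)\big)\le C'
\]
for some $C'$ depending only on $f$. Divide by $t$. As $m/t=1/\tl(g)$ and $|n/t-1/\tl(f)|\le1/t$, we obtain
\[
\dHb\big(\SRot(g),\SRot(f)\big)\le C''/t,
\]
with $C''$ depending only on $f$.

If $L=\infty$, let $m\to\infty$. Otherwise let $m\ge1$ be maximal with $m\tl(g)<L-C_f$. Then $t\ge(L-C_f)/2\ge L/3\ge C_f$, so $m$ is admissible. The theorem holds with $C=3\max(C_f,C'')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
In (2) we have $L(f,g_k)\to\infty$ by (H2), and Theorem~\ref{thm:cont} applies. A constant sequence gives the first case of (1). If $f\sim g$, apply the theorem to conjugates $g_k$ of $g$ with $L(f,g_k)\to\infty$.
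\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}, (2) and (3)]
If $f$ and $g$ share a fixed point at infinity, then Corollary~\ref{cor:cont}, applied to $f^{\pm1}$ and $g^{\pm1}$, gives $\SRot(g)=\pm\SRot(f)$. So in (2) the four fixed points are distinct, and the usual ping-pong argument applies.

For (3), if $f\not\sim f^{-1}$ then $\scl(f)>0$ by \cite{BF}. By Corollary~\ref{cor:cont} this is the case when $\Rot(f)\ne-\Rot(f)$. Suppose that $f\sim f^{-1}$. For every large $m$, Proposition~\ref{prop:compare} gives $k\in\Homeo_0(S)$ with $\|f^{-m}kf^{-m}k^{-1}\|\le C_f$. A homeomorphism supported in a disc is a commutator \cite{An}, so by (B3) these elements have bounded commutator length. Since
\[
f^{-2m}=(f^{-m}kf^{-m}k^{-1})\,(kf^mk^{-1}f^{-m}),
\]
the same holds for $f^{-2m}$. Hence $\scl(f)=0$.
\end{proof}

\subsection{The rotation set of $hf^n$}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
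Write $\xi^\pm=\xi^\pm(f)$ and $F=hf^n$.

(1) By (H3) there are $\alpha,\beta$ and disjoint neighborhoods $V^-\not\ni o$ of $\xi^-$ and $V^+$ of $h\xi^+$, such that $p_{\alpha\beta}\le-R_2$ on $V^-$ and $p_{\alpha\beta}\ge R_2$ on $V^+$. For large $n$ we have $F^{-1}o\in V^-$, and $F(X\setminus V^-)\subset V^+$ by (H4). So $F^jo\in V^+$ for all $j\ge1$. By Corollary~\ref{cor:lower}, $\Rot(F)$ is at bounded distance from $\Conv\Delta(F)$. The latter is at bounded distance from $\Conv\Delta(f^n)$, and we conclude by \eqref{eq:dev}.

(2) Let $a$ be an axis of $f$ and $\tau=\tl(f)$. By (H1), $ha(s)\approx a(-s)$ for $s\ge0$, where $\approx$ now denotes a bound independent of $s$ and $n$. For $s,n\ge0$,
\[
f^nhf^na(s)\approx f^nha(s+n\tau)\approx f^na(-s-n\tau)\approx a(-s)\approx ha(s).
\]
So there is $r$ such that $h^{-1}f^nhf^n\in Z_r(a(0),a(s))$ for all $s,n\ge0$. Taking $s$ large, Theorem~\ref{thm:acyl} shows that these elements form a bounded set. So do the elements $F^2=h^2(h^{-1}f^nhf^n)$. By (B2), $\Rot(F)=\frac12\Rot(F^2)$ has bounded diameter.

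The example is constructed in Section~\ref{ssec:counter}.
\end{proof}

\section{Stabilizers of points at infinity}\label{sec:stab}

Let $f\in\Homeo_0(S)$ be loxodromic. As $\Rot(f)$ has interior, there are ergodic measures with distinct rotation vectors. Generic points for them do not shadow each other, so $f$ has more than one forward class.

\begin{lemma}\label{lem:between}
For every $A>0$ there is $A'$ such that the following holds for all $n\geq0$. If a compact path $\wt K$ projects into a curve, and if $\wt K$ and $f^n\wt K$ have diameter at most $A$, then $\diam f^j\wt K\le A'$ for $0\le j\le n$.
\end{lemma}
\begin{proof}
By (H3) choose $p=p_{\alpha\beta}$ and $k_0$ such that $p(f^{-k}o)\le-R_1$ and $p(f^ko)\ge R_1$ for all $k\ge k_0$. Let $D$ and $C_1$ be as in Section~\ref{sec:add}.

Suppose that $k_0\le j\le n-k_0$ and $\diam f^j\wt K>D$. Take a subpath of $f^j\wt K$ of diameter exactly $D$. Its projection $K_1$ lies in a curve $\gamma$. If $p(\gamma)\ge0$, put $k=n-j$ and $g=f^k$. Otherwise put $k=j$ and $g=f^{-k}$. In both cases Lemma~\ref{lem:spread} applies, and $\diam\theta_g(K_1)\le\Lambda(D+A)$. Therefore
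\[
k\diam\Rot(f)\le\diam\Delta(g)\le2C_1+\Lambda(D+A),
\]
which bounds $k$. So $\diam f^j\wt K\le D$ unless $j$ or $n-j$ is at most a constant independent of $n$ and $\wt K$. For those $j$ the bound follows from (B1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Assume $\xi^-(f)=\xi^-(g)$, and let $a$ be an axis of $f$. For $m\ge0$ put $n=\lfloor m\tl(g)/\tl(f)\rfloor$. By (H1) and \eqref{eq:axis}, the distance from $g^{-m}a(-s)$ to $f^{-n}a(-s)$ is bounded independently of $m,s\ge0$. By Theorem~\ref{thm:acyl}, the elements $g^mf^{-n}$ form a bounded set. By (B1), points that shadow each other under $f$ also do so under $g$. The converse is symmetric.

Now assume $\xi^-(f)\ne\xi^-(g)$. By (H3) choose $\alpha,\beta$ such that the positions of $f^{-n}o$ and $g^{-n}o$ differ by at least $R_2$ for all large $n$. Let $D=D(\alpha,\beta)$ and $\wt x,\wt y\in\wt S$.

Let $\wt K_n$ be the image under $f^{-n}$ of a tracking path for $f^{-n}$ at $f^n\wt x$. It starts at $\wt x$, its diameter lies in $[D,2D]$, and $\diam f^n\wt K_n\le E$. Define $\wt K_n'$ in the same way from $g$ and $\wt y$. By Lemma~\ref{lem:between}, the sets $f^j\wt K_n$ and $g^j\wt K_n'$ with $0\le j\le n$ have uniformly bounded diameter.

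By Corollary~\ref{cor:meet}, for large $n$ there are $\wt w_n\in\wt K_n$ and $\wt w_n'\in\wt K_n'$ with the same projection. Along a subsequence they converge to two lifts $\wt w,\wt w'$ of a point $w$. Then $\dist(f^j\wt w,f^j\wt x)$ and $\dist(g^j\wt w',g^j\wt y)$ are bounded for $j\ge0$. So $w$ lies in both classes.
\end{proof}

On the torus, the equivalence of (1) and (2) below is \cite[Corollary 1.5]{HL}.

\begin{corollary}\label{cor:stab}
For $h\in\wt G$ the following are equivalent.
\begin{enumerate}
\item $h\xi^-(f)=\xi^-(f)$.
\item $\dist(f^nh\wt x,f^n\wt x)$ is bounded independently of $n\ge0$ and $\wt x\in\wt S$.
\item $h$ preserves every forward shadowing class of $f$.
\item $h$ maps some forward class of $f$ into a forward class of $f$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), and let $a$ be an axis of $f$. By (H1) and \eqref{eq:axis}, $f^nhf^{-n}$ moves $a(-s)$ by an amount bounded independently of $n,s\ge0$. By Theorem~\ref{thm:acyl} these conjugates form a bounded set. In genus at least two, (2) now follows from (B2). On the torus, the sets $\Conv\Delta(f^nhf^{-n})$ have bounded diameter and all contain $\Rot(h)$. They are thus uniformly bounded, which is (2).

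The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Under (4), some forward class of $hfh^{-1}$ lies in one class of $f$, and so misses another. Theorem~\ref{thm:shadow} gives $\xi^-(hfh^{-1})=\xi^-(f)$, which is (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}, (1)]
Let $Y=\{\xi^-(f),\xi^+(f)\}$. If both points have infinite $G$-orbits, B.~H.~Neumann's lemma gives $k\in G$ with $kY\cap Y=\emptyset$. Ping-pong then applies to large powers of $f$ and $kfk^{-1}$.

Otherwise one of the two orbits is finite. Being $f$-invariant, it lies in $Y$. So a subgroup of index at most $2$ fixes a point of $Y$, and we apply Corollary~\ref{cor:stab} to $f$ or to $f^{-1}$.
\end{proof}

\section{(Counter)examples}\label{sec:ex}

\subsection{Sharpness of Theorem~\ref{thm:acyl}}\label{ssec:sharp}
If $d(\alpha,\beta)\le r-1$, some vertex $\gamma$ is within $r/2$ of both $\alpha$ and $\beta$. Then $Z_r(\alpha,\beta)$ contains the stabilizer of $\gamma$. This stabilizer is unbounded, since it contains all powers of a point push along a parallel copy of $\gamma$.

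The bound in Theorem~\ref{thm:acyl} must depend on $\alpha,\beta$, even up to conjugation. The loxodromic torus maps $h=h_{n,n}$ of \cite[Section 12.4]{HL} have rotation set $[0,n]^2$ and move a curve $\alpha$ by at most $2$. So $h\in Z_2(\alpha,h^j\alpha)$ for all $j$. But the area $n^2$ of the rotation set is invariant under conjugation, and this area is bounded on bounded sets.

\subsection{Asymmetric rotation sets in higher genus}
The criterion of Theorem~\ref{thm:algebra}(3) is not vacuous. Let $\varphi\in\Homeo_0(S)$ be pseudo-Anosov relative to a finite set $P$. Passing to a power, assume that it fixes a point $z\notin P$. Take an annulus in $S\setminus P$ whose core passes through $z$ and has homology class $v\ne0$. Let $u$ rotate the concentric circles of the annulus by amounts in $[0,1]$, equal to $0$ on the boundary and to one full turn on the core.

Then $u^n\varphi$ is isotopic to $\varphi$ relative to $P$, so it is loxodromic by \cite{GM}. Its rotation set contains $nv+\theta_\varphi(z)$ and lies in a uniformly bounded neighborhood of the segment $[0,nv]$. For large $n$ it differs from its opposite, so $\scl(u^n\varphi)>0$.

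\subsection{Collapsing rotation sets}\label{ssec:counter}
We finish the proof of Theorem~\ref{thm:dichotomy}. Let $s$ be the involution of $T^2$ given by translation by $(\frac12,\frac12)$. Choose small closed discs $U_0,U_1$ and a point $z$ such that these three sets and their images under $s$ have pairwise disjoint projections to each coordinate circle. Put $A=U_0\cup U_1\cup\{z\}$.

Composing a horizontal and a vertical shear gives $u_1\in\wt G$ with displacement $(1,0)$ on $U_1$, displacement $(0,1)$ at $z$, and displacement $0$ on $U_0\cup sA$. Let $u_2$ be supported in a disc that contains $U_0\cup U_1$ and misses $\{z\}\cup sA$, with its lift supported in the lifts of that disc. We choose it so that $u_2(U_0)\supset U_0$ and $u_2(U_1)\subset U_1$, and so that there are $x_0,x_1\in\operatorname{int}U_0$ with $u_2(x_0)=x_0$ and $u_2(x_1)\in U_1$. Put
\[
u=u_2u_1,\qquad f=usu^{-1}s^{-1}.
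\]

The lifts of $f$ and $u$ agree over $A$. Hence $x_0$, $x_1$ and $z$ have rotation vectors $(0,0)$, $(1,0)$ and $(0,1)$ under $f$, and $f$ is loxodromic. On the torus $sfs^{-1}=f^{-1}$, so $s$ exchanges the points $\xi^\pm=\xi^\pm(f)$.

Let $k$ be supported in $U_0$ with $k(x_0)=x_1$. For $n\ge0$ the map $f^{-n}kf^n$ is supported in $f^{-n}(U_0)\subset U_0$. So if $\gamma$ is a curve missing $U_0$, then $k$ fixes every $f^n\gamma$, and therefore $k\xi^+=\xi^+$. On the other hand $x_0$ and $kx_0$ have different rotation vectors, so $k\xi^-\ne\xi^-$ by Corollary~\ref{cor:stab}. Thus
\[
sk\,\xi^+=\xi^-,\qquad sk\,\xi^-\ne\xi^+ .
\]

By Theorem~\ref{thm:dichotomy}(1), applied to $f^{-1}$ and $sk$, the convex sets $\frac1m\Rot(skf^{-m})$ converge to $-\Rot(f)$. So for large $m$ the rotation set of $h=skf^{-m}$ has interior, and $h$ is loxodromic. Since $h\xi^+=\xi^-$, the sets $\Rot(hf^n)$ have bounded diameter. In particular $\frac1n\Rot(hf^n)$ does not converge to $\Rot(f)$.

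\end{document}
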